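\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof that simplices are P-Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"odl and Sales proved that for every simplex $S$ there are $\mu>0$ and a set $Y\subseteq\RR^\infty$ such that every finite coloring of $Y$ has a monochromatic copy of $S$, although every finite subset of $Y$ has an $S$-free subset of relative size at least $\mu$. We give a short proof that uses only Ramsey's theorem and elementary linear algebra. In particular, it does not assume that simplices are Ramsey. For a $d$-dimensional simplex the proof works for every $\mu<\frac{d}{d+1}$, in place of the original $\mu=\frac14$, and no $\mu>\frac{d}{d+1}$ is possible. The method also gives the corresponding theorem for bricks.
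\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{configuration} is a subset of $\RR^\infty=\bigcup_n\RR^n$, the Euclidean space of real sequences with finite support. A \emph{copy} of a configuration is an isometric image of it. We write $Y\rightarrow(X)_r$ if every $r$-coloring of $Y$ has a monochromatic copy of $X$. The concatenation of $x\in\RR^n$ and $y\in\RR^{n'}$ is denoted by $x*y\in\RR^{n+n'}$; squared distances add under this operation. A $d$-dimensional \emph{simplex} is a set of $d+1$ affinely independent points, and a $d$-dimensional \emph{brick} is a copy of $\{0,a_1\}\times\dots\times\{0,a_d\}$ with all $a_i>0$.

A finite configuration $X$ is \emph{Ramsey} if $\RR^\infty\rightarrow(X)_r$ for all $r$. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS73} began the study of these sets and showed that bricks are among them. Frankl and R\"odl added triangles \cite{FR86} and then all simplices \cite{FR90}. Other proofs for simplices are due to Matou\v{s}ek and R\"odl \cite{MR95} and to Karamanlis \cite{Ka22}, and an algebraic characterization of all Ramsey sets was recently announced in \cite{OAI26}.

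The proof in \cite{FR90} is a density argument: it produces finite sets in which every subset of a prescribed relative size contains the simplex. Prompted by a problem of Pisier \cite{P83}, R\"odl and Sales \cite{RS24} looked for sets that have the coloring property but fail the density property on all of their finite subsets.

\begin{definition}
A configuration $Y$ is \emph{$(X,\mu)$-sparse} if every finite $Y'\subseteq Y$ has a subset of size at least $\mu|Y'|$ with no copy of $X$. A finite configuration $X$ is \emph{P-Ramsey with constant $\mu>0$} if some $(X,\mu)$-sparse $Y$ satisfies $Y\rightarrow(X)_r$ for all $r\geq1$. It is \emph{P-Ramsey} if this holds for some $\mu>0$.
\end{definition}

The main theorem of \cite{RS24} is that simplices are P-Ramsey, and the same paper proves this for bricks. In both cases the constant obtained is $\frac14$. We give short proofs of both theorems, with larger constants.

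\begin{theorem}\label{thm:simplices}
Every simplex of dimension $d\geq1$ is P-Ramsey with any constant $0<\mu<\frac{d}{d+1}$.
\end{theorem}

\begin{theorem}\label{thm:bricks}
Every brick of dimension $d\geq1$ is P-Ramsey with any constant $0<\mu<\frac12$.
\end{theorem}

Taking $Y'$ to be a copy of the simplex shows that no $\mu>\frac{d}{d+1}$ can work in Theorem~\ref{thm:simplices}. This settles \cite[Question~5.3]{RS24}, apart from whether the value $\frac{d}{d+1}$ itself is attained.

The original proof approximates a shrunken simplex by the spread vectors of \cite{MR95} and embeds the almost regular remainder in a brick. It then applies a product theorem for ``robust'' configurations, which is proved by adjoining one segment at a time, each with a new transcendental parameter. Two observations replace these steps. First, the squared distances realized by spread vectors form a convex cone. Approximating points \emph{on a line} is therefore enough to realize every simplex \emph{exactly}. Second, the distances in a regular simplex can be perturbed independently of each other. Attaching a perturbed regular simplex to a Ramsey construction thus destroys all unwanted copies at once.

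Several ingredients are borrowed. Shift graphs and the use of generic distances come from \cite{RS24}. The random choice in Lemma~\ref{lem:shift} is due to Ne\v{s}et\v{r}il, R\"odl and Sales \cite{NRS24}, extending an idea from \cite{EHS82}. Applying Ramsey's theorem to shifts of $(1,2,\dots,n,\dots,2,1)$ goes back to \cite{FR86}, and shrinking a simplex to make room for a second factor goes back to \cite{FR90}. We include all proofs except that of Ramsey's theorem.

Section~\ref{sec:shift} contains a lemma on shift graphs and two elementary facts. Theorem~\ref{thm:bricks} is proved in Section~\ref{sec:bricks}, and Theorem~\ref{thm:simplices} is proved, independently of it, in Section~\ref{sec:simplices}.

\section{Shift graphs and perturbations}\label{sec:shift}

Let $[N]=\{1,\dots,N\}$, and let $M^{(m)}$ be the family of $m$-element subsets of $M$. Ramsey's theorem \cite{R30} states that, given $m,n,r$, for all large $N$ every $r$-coloring of $[N]^{(m)}$ is constant on $M^{(m)}$ for some $n$-element set $M\subseteq[N]$.

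The next lemma adapts the result of \cite{NRS24} on shift hypergraphs, following its presentation in \cite[Section~3.2]{RRS24}. Part (i) adds the product argument of \cite{EGMRSS73}.

\begin{lemma}\label{lem:shift}
Let $k\geq2$, $r\geq1$ and $0<\mu<\frac{k-1}{k}$. There is a finite graph $G=(V,E)$ such that the following holds for all finite configurations $W$ and $T$.
\begin{enumerate}
\item[(i)] If $W\rightarrow(T)_{r^{|V|}}$, then every $r$-coloring of $W\times V$ is constant on some set $T'\times K$, where $T'$ is a copy of $T$ and $K$ is a $k$-clique of $G$.
\item[(ii)] Every $U\subseteq W\times V$ has a subset of size at least $\mu|U|$ whose projection to $V$ contains no $k$-clique of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a multiple $m$ of $k$ so large that the set
\[
P=\{p:\ k<p\leq m-k,\ \ k\nmid p\},
\]
which has $\frac{k-1}{k}(m-2k)$ elements, satisfies $|P|\geq\mu m$. Let $N$ be given by Ramsey's theorem for $m$, $n=m+k-1$ and $r$. Put $V=[N]^{(m)}$ and join
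\begin{equation}\label{eq:edge}
v=\{a_1,\dots,a_m\}\qquad\text{to}\qquad v'=\{a_{s+1},\dots,a_{s+m}\}
\end{equation}
whenever $1\leq s<k$ and $a_1<\dots<a_{s+m}$.

(i) Given an $r$-coloring $\chi$ of $W\times V$, color each $w\in W$ by the function $\chi(w,\cdot)$. On some copy $T'$ of $T$ these functions all equal one coloring $f$ of $V$. By the choice of $N$, $f$ is constant on $M^{(m)}$ for some $M=\{a_1<\dots<a_{m+k-1}\}$. The sets $\{a_i,\dots,a_{i+m-1}\}$ with $i\in[k]$ form the required clique.

(ii) Give the elements of $[N]$ distinct labels, using a uniformly random permutation. For $v=\{a_1<\dots<a_m\}$ let $p(v)$ be the index $p$ for which $a_p$ has the least label in $v$, and let $I=\{v\in V: p(v)\in P\}$. Since $p(v)$ is uniform on $[m]$, some labeling satisfies $|U\cap(W\times I)|\geq\mu|U|$.

Let $v,v'\in I$ be as in \eqref{eq:edge}. The element of $v$ with least label lies in $v'$, because $p(v)>s$. The element of $v'$ with least label lies in $v$, because $s+p(v')\leq m$. Hence the two elements coincide, and $p(v)=p(v')+s$. So adjacent vertices of $I$ have different values of $p$ modulo $k$. Only $k-1$ residues occur on $I$, and therefore $I$ contains no $k$-clique.
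\end{proof}

For points $x_0,\dots,x_d$, not necessarily distinct, put
\[
D(x_0,\dots,x_d)=\big(\|x_i-x_j\|^2\big)_{0\leq i<j\leq d}\in\RR^{\binom{d+1}{2}}.
\]
The following standard fact (compare \cite{S38}) says that the edge lengths of a simplex can be perturbed freely.

\begin{fact}\label{fact:open}
If $x_0,\dots,x_d$ are affinely independent, then every vector close enough to $D(x_0,\dots,x_d)$ equals $D(y_0,\dots,y_d)$ for some affinely independent $y_0,\dots,y_d$.
\end{fact}

\begin{proof}
Call the vector $(m_{ij})_{i<j}$, and set $m_{ji}=m_{ij}$ and $m_{ii}=0$. The symmetric matrix $\frac12(m_{0i}+m_{0j}-m_{ij})_{i,j\in[d]}$ is close to the Gram matrix of $x_1-x_0,\dots,x_d-x_0$, so it is positive definite. It is thus the Gram matrix of linearly independent vectors $y_1,\dots,y_d$. Take $y_0=0$.
\end{proof}

Finally, as in \cite{RRS24}, we may treat each number of colors separately.

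\begin{fact}\label{fact:union}
If for every $r\geq1$ there is a finite $(X,\mu)$-sparse configuration $Y_r$ with $Y_r\rightarrow(X)_r$, then $X$ is P-Ramsey with constant $\mu$.
\end{fact}

\begin{proof}
Translate the $Y_r$ so that any two of them are more than $\diam X$ apart, and let $Y$ be their union. Every copy of $X$ in $Y$ lies in a single $Y_r$. Hence the union of $X$-free subsets of the sets $Y'\cap Y_r$ is $X$-free, and $Y$ is $(X,\mu)$-sparse.
\end{proof}

\section{Bricks are P-Ramsey}\label{sec:bricks}

For a brick it suffices to control the long diagonals. The construction refines the one showing that bricks are diameter-Ramsey \cite[Lemma~4.2]{FPRR18}.

\begin{proof}[Proof of Theorem~\ref{thm:bricks}]
We show by induction on $d$ that for every $d$-dimensional brick $B$ and every $r$ there is a finite $Y\rightarrow(B)_r$ with $\diam Y=\diam B$, which is $(B,\mu)$-sparse if $d\geq1$. By Fact~\ref{fact:union} this is enough. For $d=0$ the brick is a point, and we take $Y=B$.

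Let $B=T\times\{0,a\}$, where $T$ is a brick of dimension $d-1$. Take $G=(V,E)$ from Lemma~\ref{lem:shift} with $k=2$. By induction there is a finite $W\rightarrow(T)_{r^{|V|}}$ with $\diam W=\diam T$. Applying Fact~\ref{fact:open} to a regular simplex of side $a$, we find distinct points $u_v$, $v\in V$, such that $\|u_v-u_{v'}\|=a$ if $vv'\in E$ and $\|u_v-u_{v'}\|<a$ otherwise. Let
\[
Y=\{w*u_v:\ (w,v)\in W\times V\}.
\]
Lemma~\ref{lem:shift}(i) gives $Y\rightarrow(B)_r$. Moreover,
\[
\|w*u_v-w'*u_{v'}\|^2\leq(\diam T)^2+a^2=(\diam B)^2,
\]
with equality only if $vv'\in E$. So $\diam Y=\diam B$, and the projection to $V$ of any copy of $B$ in $Y$ contains an edge. By Lemma~\ref{lem:shift}(ii), $Y$ is $(B,\mu)$-sparse.
\end{proof}

\section{Simplices are P-Ramsey}\label{sec:simplices}

The \emph{pattern} of a vector is the sequence of its nonzero entries, read from left to right. The vectors with a given pattern form a spread configuration, in the terminology of \cite{MR95,RS24}.

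\begin{lemma}\label{lem:pattern}
Every simplex has a copy whose points all have the same pattern.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_d$ be affinely independent, and let $\cC$ be the set of all $D(y_0,\dots,y_d)$ such that $y_0,\dots,y_d$ have a common pattern. We must show that $D(x_0,\dots,x_d)\in\cC$. The set $\cC$ is closed under multiplication by positive numbers (rescale the points) and under addition (pass to the points $y_i*y_i'$). So $\cC$ and its closure $\overline{\cC}$ are convex cones.

Let $t_0,\dots,t_d\geq0$ be integers and let $n$ be large. Define
\[
y_i=(\underbrace{0,\dots,0}_{t_i},1,2,\dots,n-1,n,n-1,\dots,2,1,0,0,\dots).
\]
These vectors have a common pattern. If $h=|t_i-t_j|$, then $y_i-y_j$ has at most $2n+h$ nonzero entries, each of absolute value at most $h$. At least $2(n-h)$ entries equal $\pm h$, namely those where both sequences rise or both fall. Hence
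\[
\frac{1}{2n}\|y_i-y_j\|^2\longrightarrow(t_i-t_j)^2\qquad\text{as }n\to\infty,
\]
so $D(t_0,\dots,t_d)\in\overline{\cC}$. By translation, scaling and continuity, the same holds for all real $t_0,\dots,t_d$. Summing over coordinates gives $D(z_0,\dots,z_d)\in\overline{\cC}$ for \emph{all} points $z_0,\dots,z_d\in\RR^\infty$.

By Fact~\ref{fact:open}, $\overline{\cC}$ therefore contains a neighborhood of $D(x_0,\dots,x_d)$. So $D(x_0,\dots,x_d)$ is interior to the convex hull of finitely many points of $\overline{\cC}$. It stays in the convex hull when we replace these points by close enough points of $\cC$. As $\cC$ is convex, $D(x_0,\dots,x_d)\in\cC$.
\end{proof}

This already yields the theorem of Frankl and R\"odl \cite{FR90} that simplices are Ramsey.

\begin{corollary}\label{cor:ramsey}
For every simplex $T$ and every $q\geq1$ there is a finite $W$ with $W\rightarrow(T)_q$.
\end{corollary}

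\begin{proof}
By Lemma~\ref{lem:pattern} we may assume that $T\subseteq\RR^n$ and that all its points have the same pattern, of length $\ell$. Let $W$ be the set of vectors in $\RR^N$ with this pattern. Taking supports identifies $W$ with $[N]^{(\ell)}$. So if $N$ is large, then for every $q$-coloring of $W$ there is an $n$-element set $M\subseteq[N]$ such that all points of $W$ supported in $M$ have the same color. Moving the coordinates $1,\dots,n$, in order, to the positions in $M$ preserves distances and patterns. It thus maps $T$ to a monochromatic copy in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplices}]
Let $S=\{x_0,\dots,x_d\}$ be a simplex and fix $r\geq1$. By Fact~\ref{fact:union} it suffices to find a finite $(S,\mu)$-sparse $Y$ with $Y\rightarrow(S)_r$.

\medskip
\noindent\textbf{Step 1: The construction.}
By Fact~\ref{fact:open} there are $\beta>0$ and a simplex $T$ with squared edge lengths $\|x_i-x_j\|^2-\beta$, for $i\neq j$. Take $G=(V,E)$ from Lemma~\ref{lem:shift} with $k=d+1$, and then a finite $W\rightarrow(T)_{r^{|V|}}$ from Corollary~\ref{cor:ramsey}.

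Now apply Fact~\ref{fact:open} to a regular simplex of side $\sqrt\beta$ with $|W||V|$ vertices. For every small enough $\eta>0$ it gives points $u_{w,v}$, $(w,v)\in W\times V$, such that two distinct points $u_{w,v}$ and $u_{w',v'}$ have squared distance $\beta$ if $vv'\in E$, and $\beta+\eta$ otherwise. Let $Y$ consist of the points $y_{w,v}=w*u_{w,v}$. For $(w,v)\neq(w',v')$ we have
\begin{equation}\label{eq:dist}
\|y_{w,v}-y_{w',v'}\|^2=\|w-w'\|^2+
\begin{cases}
\beta&\text{if }vv'\in E,\\
\beta+\eta&\text{otherwise.}
\end{cases}
\end{equation}
In particular, we may identify $Y$ with $W\times V$. Since $W$ is finite, we can choose $\eta$ so that none of the numbers $\|w-w'\|^2+\beta+\eta$, with $w,w'\in W$, is a squared edge length of $S$.

\medskip
\noindent\textbf{Step 2: $Y\rightarrow(S)_r$.}
Given an $r$-coloring of $Y$, Lemma~\ref{lem:shift}(i) provides points $w_0,\dots,w_d\in W$ with $\|w_i-w_j\|^2=\|x_i-x_j\|^2-\beta$ for $i\neq j$, and a clique $v_0,\dots,v_d$, such that the points $y_{w_i,v_i}$ all have the same color. By \eqref{eq:dist} they form a copy of $S$.

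\medskip
\noindent\textbf{Step 3: $Y$ is $(S,\mu)$-sparse.}
If $y_{w,v}$ and $y_{w',v'}$ are distinct points of a copy of $S$, then $vv'\in E$, by \eqref{eq:dist} and the choice of $\eta$. So every copy of $S$ in $Y$ projects onto a $(d+1)$-clique of $G$, and Lemma~\ref{lem:shift}(ii) completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:simplices} identifies $\frac{d}{d+1}$ as the supremum of the possible constants for a $d$-dimensional simplex. For a segment $S$ the supremum is not attained. Indeed, if $Y$ is $(S,\frac12)$-sparse, then the copies of $S$ in $Y$ form a graph without odd cycles, so $Y\not\rightarrow(S)_2$. We do not know what happens in higher dimensions.

\begin{question}
Is any simplex of dimension $d\geq2$ P-Ramsey with constant $\frac{d}{d+1}$?
\end{question}

Step 1 needs the shrunken configuration $T$ to exist and to be Ramsey. If $S$ is affinely dependent, then subtracting $\beta>0$ from all its squared distances never gives a Euclidean configuration. The argument therefore does not reach regular polygons in general, about which R\"odl and Sales ask in \cite[Question~5.1]{RS24}. Their question is a special case of the following one.

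\begin{question}
Is every Ramsey set with at least two points P-Ramsey?
\end{question}

\end{document}
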